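\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Loewner evolution along a tree and the Bogomolny--Giraud relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolny and Giraud conjectured that, in a critical random matrix ensemble, the information dimension $D_1$ of the eigenvectors and the level compressibility $\chi$ satisfy $D_1+\chi=1$. We prove this relation for the critical ultrametric ensemble, real or complex, at every coupling. With $\chi$ averaged over logarithmic scales, the sum of the two finite-size quantities tends to one in each energy window.

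The spectrum is treated as a Dyson Brownian motion indexed by a binary tree, which drives a chordal Loewner evolution. This evolution gives both exponents at strong coupling $b$: at an energy with density of states $\rho$, the quantities $\chi$ and $1-D_1$ equal $(4\pi^2\beta b\rho^2\log 2)^{-1}+O(b^{-2})$.

For unitary matrices with independent uniform phases, including the Chalker--Coddington and Ruijsenaars--Schneider models, we deduce the relation from an exact identity: the expected total entropy of the eigenvectors equals the expected logarithm of the absolute value of the discriminant.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
A family of measures $(\nu_t)$ on the real line determines conformal maps $g_t$ onto the upper half-plane $\mathbb H$ through the \emph{chordal Loewner equation}
\begin{equation}\label{loewner}
\dot g_t(z)=\int_\R\frac{\nu_t(d\lambda)}{g_t(z)-\lambda},\qquad g_0(z)=z.
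\end{equation}
Healey and Menon \cite{HM} drive this equation by a particle system indexed by a tree. Their particles perform Dyson Brownian motion along the edges, and their number changes at the vertices. In the scaling limit, the Stieltjes transform of the driving measure solves a complex Burgers equation with noise.

A similar particle system, for which we use their Loewner viewpoint at strong coupling, arises in a question about the Anderson transition. At the transition, eigenvectors are expected to occupy a fractal set of sites, and the variance of the number of eigenvalues in a mesoscopic interval is expected to be a fraction $\chi$ of its Poisson value. Bogomolny and Giraud \cite{BG} conjectured that the two effects are tied by
\begin{equation}\label{BG}
D_1+\chi=1,
\end{equation}
where $D_1$ is the Shannon entropy of an eigenvector divided by the logarithm of the volume. Their evidence was perturbative and numerical. Our approach has three parts.
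\begin{enumerate}
\item[(a)] The spectrum of the ultrametric ensemble is a Dyson Brownian motion indexed by a tree, read from the leaves to the root. At each vertex the driving measure merges with an independent copy.
\item[(b)] Averaging over one diagonal entry expresses the entropy of the eigenvectors through the covariance of the eigenvalues, up to one error term. The Burgers equation along the tree shows that this term is negligible.
\item[(c)] The Loewner maps remove the nonlinear term of the Burgers equation. This gives estimates that hold uniformly over infinitely many generations, and hence the value of the exponents at strong coupling.
\end{enumerate}

\subsection{The ultrametric ensemble}
The ensemble is due to Fyodorov, Ossipov and Rodriguez \cite{FOR}. We use the recursive form of von Soosten and Warzel \cite{vSW1,vSW2}. Fix $\beta\in\{1,2\}$ and put $N_r=2^r$. Let $\Phi^r$ be the invariant Brownian motion on real symmetric ($\beta=1$) or Hermitian ($\beta=2$) matrices of size $N_r$, normalized by $\E|\Phi^r_{xy}(t)|^2=t/N_r$ for $x\ne y$. Let $H_0$ be a standard Gaussian variable, and set
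\begin{equation}\label{model}
H_r=H_{r-1}\oplus\hat H_{r-1}+\Phi^r(t_r),
\end{equation}
where $\hat H_{r-1}$ is a copy of $H_{r-1}$ and the three terms are independent.

\begin{definition}
The ensemble is \emph{critical with coupling $b>0$} if $t_r=b/N_r$ for all $r$ greater than some $r_0$. The times $t_1,\dots,t_{r_0}\ge0$ are arbitrary.
\end{definition}

We consider only critical ensembles. The mean empirical spectral measure of $H_n$ then converges to a measure with a continuous density $\rho$ (Lemma~\ref{lem:mean}).

\subsection{Entropy and compressibility}
Let $N=N_n$, and let $(\lambda_j,\psi_j)$ be the eigenvalues and unit eigenvectors of $H_n$. Write $S(\psi)=-\sum_x|\psi(x)|^2\log|\psi(x)|^2$, and let $\mathcal N_n(I)$ count the eigenvalues in an interval $I$. The finite-size information dimension is
\[
D_n(I)=\frac{\E\sum_{\lambda_j\in I}S(\psi_j)}{\E\,\mathcal N_n(I)\,\log N}.
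\]
With $\Var X=\E|X-\E X|^2$, the compressibility at resolution $\eta$ and its logarithmic average are
\[
\chi_n(I,\eta)=\frac{\eta\int_I\Var\Tr(H_n-E-i\eta)^{-1}\,dE}{\pi\,\E\,\mathcal N_n(I)},\qquad
\chi_n(I)=\frac1{\log N}\int_{1/N}^1\chi_n(I,\eta)\frac{d\eta}{\eta}.
\]
For a stationary point process with form factor $K$, the first ratio equals $2\eta\int_0^\infty e^{-2\eta k}K(k)\,dk$. It is thus one for a Poisson process, and it is the usual compressibility when $K$ has a plateau. We average over scales because a dyadic model is expected to oscillate periodically in $\log\eta$.

\subsection{The main theorems}
\begin{theorem}[Bogomolny--Giraud relation]\label{thm:main}
For every critical ultrametric ensemble and every compact interval $I$ with $\int_I\rho>0$,
\[
\lim_{n\to\infty}\big(D_n(I)+\chi_n(I)\big)=1.
\]
Moreover, if $\phi$ is a real function whose Fourier transform lies in $C_c^\infty$, then
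\begin{multline}\label{main}
\frac1N\E\sum_j\phi(\lambda_j)\big(\log N-S(\psi_j)\big)\\
=\frac1{\pi N}\int_{1/N}^1\int_\R\phi(E)\Var\Tr(H_n-E-i\eta)^{-1}\,dE\,d\eta+O\big((\log N)^{3/4}\big).
\end{multline}
\end{theorem}

In particular, either exponent has a limit exactly when the other does, and the limits satisfy \eqref{BG}. The next theorem computes them when the coupling is large.

\begin{theorem}[Strong coupling]\label{thm:strong}
For each $\rho_0>0$ there is a constant $C$ with the following property. Consider a critical ensemble with $b\ge C$ and a nontrivial compact interval $I\subset\{\rho>\rho_0\}$. Then all limit points of $\chi_n(I)$ and of $1-D_n(I)$ lie within $Cb^{-2}$ of
\[
\frac1{4\pi^2\beta\,b\log2}\cdot\frac{\int_I\rho^{-1}\,dE}{\int_I\rho\,dE}.
\]
\end{theorem}

The hypothesis can be met for every $b$. If $r_0\ge\log_2b$ and $t_1=\dots=t_{r_0}=0$, then $\rho$ has second moment at most $3$, so $\{\rho>1/10\}$ is nonempty. This is a many-orbital version of the model, of the kind proposed at the end of \cite{FOR}.

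\subsection{Unitary ensembles}
On the circle, the error term in (b) vanishes identically, and no tree is needed.

\begin{theorem}\label{thm:unitary}
Let $U$ be the product of a diagonal matrix of independent uniform phases and an arbitrary independent $N\times N$ unitary matrix. Then the spectrum of $U$ is almost surely simple, and
\begin{equation}\label{exact}
\E\sum_jS(\psi_j)=\E\sum_{j\ne k}\log|\lambda_j-\lambda_k|.
\end{equation}
If $K(t)=N^{-1}\E|\Tr U^t|^2$, then, with an absolute constant in the error,
\begin{equation}\label{formfactor}
\frac1N\E\sum_jS(\psi_j)=\sum_{t\ge1}e^{-t/N}\,\frac{1-K(t)}{t}+O(1).
\end{equation}
\end{theorem}

Division by $\log N$ turns \eqref{formfactor} into \eqref{BG}, with $\chi$ the logarithmic average of $K$ below the Heisenberg time. The theorem applies to the Ruijsenaars--Schneider ensembles \cite{BGS} and to the Chalker--Coddington network \cite{CC} on a torus.

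\subsection{Earlier work}
A relation between $\chi$ and the correlation dimension was proposed by Chalker, Kravtsov and Lerner \cite{CKL}. It is now understood to hold only for weak multifractality \cite{EM}, and \eqref{BG} was put forward in its place. The exponents of the ultrametric ensemble were computed nonrigorously in \cite{FOR} at weak coupling, and by Rushkin, Ossipov and Fyodorov \cite{ROF} at strong coupling.

For $t_r=2^{-\alpha r}$, von Soosten and Warzel proved localization when $\alpha>1$ \cite{vSW1} and delocalization when $0<\alpha<1/2$ \cite{vSW2}. The critical value is $\alpha=1$. More recently, Fan, Yang and Yin \cite{FYY} studied localization lengths of power-law band matrices, and Keating and Uebersch\"ar \cite{KU} proved multifractal scaling for point-like scatterers. We know of no published proof of \eqref{BG} for the ensembles treated here, nor of the identity \eqref{exact}.

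Several of our tools are borrowed. The trajectories of \eqref{loewner} are the random characteristics of \cite{vSW3}, and Lemma~\ref{lem:apriori} adapts an argument of \cite{vSW2}. We also use spectral averaging \cite{SW}, the interlacing argument of Combes, Germinet and Klein \cite{CGK}, and the formula for eigenvector components in terms of minors \cite{DPTZ}.

Two questions remain. We do not prove that $D_n(I)$ converges for fixed $b$. We also do not prove \eqref{BG} for power-law band matrices or for the Anderson model, where we lack a substitute for Lemma~\ref{lem:local}.

\section{Random phases and the Coulomb energy}\label{sec:unitary}
We begin with the unitary case, since it shows in a few lines why entropy and level repulsion are related.

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Fix a site $x$ with basis vector $e_x$, and condition on everything except the phase $\alpha$ that multiplies row $x$. For $k\ge1$, the entry $(U^k)_{xx}$ is a polynomial in $\alpha$ with no constant term. Hence the spectral measure of $e_x$, averaged over $\alpha$, is the uniform measure on the circle.

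The cyclic subspace of $e_x$, and the restriction of $U$ to its orthogonal complement, do not depend on $\alpha$. So the two restrictions almost surely share no eigenvalue. A multiple eigenvalue of $U$ would be shared for some $x$, and therefore the spectrum is simple.

Let $P$ be the characteristic polynomial of $U$, and let $P_x$ be that of the minor obtained by deleting $x$. Taking residues in Cramer's rule gives
\[
|\psi_j(x)|^2\,|P'(\lambda_j)|=|P_x(\lambda_j)|.
\]
The polynomial $P_x$ is monic and independent of $\alpha$. Its zeros lie in the closed unit disc, because the minor is a contraction. By Jensen's formula, the average of $\sum_j|\psi_j(x)|^2\log|P_x(\lambda_j)|$ over $\alpha$ is zero. Thus
\[
-\E\sum_j|\psi_j(x)|^2\log|\psi_j(x)|^2=\E\sum_j|\psi_j(x)|^2\log|P'(\lambda_j)|.
\]
Summing over $x$ gives \eqref{exact}.

Now put $s=e^{-1/N}$. The sum on the right of \eqref{formfactor} equals $N^{-1}\E\sum_{j\ne k}\log|1-s\lambda_j\bar\lambda_k|$. For $|z|=1$ we have $|1-sz|^2=(1-s)^2+s|1-z|^2$, so
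\begin{equation}\label{logdiff}
-\frac1{2N}\le\log\frac{|1-sz|}{|1-z|}\le\frac12\log\Big(1+\frac1{N^2|1-z|^2}\Big).
\end{equation}
By rank-one interlacing, an arc containing $l$ eigenvalues of $U$ contains at least $l-1$ eigenvalues of the matrix with $\alpha=1$. Averaging over $\alpha$ yields
\[
\E\sum_j|\psi_j(x)|^2\,\#\{k\ne j:|\arg(\lambda_k\bar\lambda_j)|\le\theta\}\le N\theta/\pi.
\]
Summing over $x$, the expected number of ordered pairs within angle $\theta$ is at most $N^2\theta/\pi$. The expected sum of the middle term of \eqref{logdiff} over all pairs is therefore $O(N)$, which proves \eqref{formfactor}.
\end{proof}

\section{Loewner evolution along the tree}\label{sec:flow}
This section sets up the evolution and collects the estimates used in both remaining proofs. Constants may depend on the ensemble unless we say otherwise.

\subsection{The driving measure}
Let $T_r=t_1+\dots+t_r$ and $T=T_\infty$. For $r>r_0$ we call the interval $(T_{r-1},T_r]$ \emph{step $r$}. During this step we write $N=N_r$ and
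\[
H(t)=H_{r-1}\oplus\hat H_{r-1}+\Phi^r(t-T_{r-1}).
\]
The eigenvalues of $H(t)$ perform Dyson Brownian motion, and their empirical measure is our driving measure $\nu_t$. The matrix $H(t)$ is the sum of a diagonal matrix of independent standard Gaussians $V_0,\dots,V_{N-1}$ and an independent matrix. Its law is invariant under the automorphisms of the binary tree, which act transitively on the sites. We refer to this invariance as \emph{symmetry}.

For $z=E+i\eta\in\mathbb H$, let $G=(H(t)-z)^{-1}$ and
\[
m=N^{-1}\Tr G,\qquad\mm=\E m,\qquad\delta=m-\mm,\qquad F=G_{00},\qquad u=\im F.
\]
Primes denote derivatives in $z$. Note that $|m'|\le\im m/\eta$ and $|F'|\le u/\eta$, with similar bounds for higher derivatives. At the start of a step, $F$ does not change, while $m$ and $\delta$ are averaged with independent copies.

Put $\sigma=2/\beta-1$. Within a step, It\^o's formula gives
\begin{equation}\label{burgers}
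dG=-G\,d\Phi\,G+\Big(mG'+\frac{\sigma}{2N}G''\Big)dt.
\end{equation}
The normalized trace of \eqref{burgers} is the stochastic Burgers equation for $m$. If $A$ is a complex matrix, symmetric when $\beta=1$, then $M=\int\Tr(A\,d\Phi)$ satisfies
\begin{equation}\label{qv}
d\langle M,\bar M\rangle=\frac{2}{\beta N}\|A\|_{\rm HS}^2\,dt.
\end{equation}
Up to sign, the matrices $A$ for $m$, $m'$ and $F$ are $G^2/N$, $2G^3/N$ and $Ge_0e_0^*G$. The last has Hilbert--Schmidt norm $u/\eta$.

\subsection{A priori bounds}
By Schur's formula,
\begin{equation}\label{schur}
F=\frac1{V_0-h},\qquad\im h>0,
\end{equation}
where $h=h(z)$ does not depend on $V_0$. Let $\E_0$ denote integration over $V_0$ alone, and put
\[
\tilde F=\E_0F,\qquad\tilde u=\E_0u.
\]
Then $\tilde u\le2$, by \eqref{schur} and the bound on the Gaussian density. Also, $F'/F$ is the difference between $\Tr G$ and the trace of the resolvent of the minor, and $|F'/F|\le1/\eta$. Changing $V_0$ therefore changes $m$ by at most $2/(N\eta)$.

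At a given height $\eta$ we use the norms
\[
\|f\|_p^p=\E\int_\R|f(E+i\eta)|^p\,dE.
\]
Estimates stated for $1/N\le\eta\le4$ hold, with the same proofs, for $c/N\le\eta\le1/c$. We use this when estimating derivatives by Cauchy's formula.

\begin{lemma}\label{lem:apriori}
Let $p\ge2$ be an integer and $\eta\ge1/N$. With constants depending only on $p$,
\[
\E(\im m)^p\le C_p,\qquad\|m\|_p\le C_p,\qquad(\E|m|^p)^{1/p}\le C_p\log(2N).
\]
Moreover, $\|\tilde F\|_2\le C$ for all $\eta>0$.
\end{lemma}

\begin{proof}
Let $m_0$ be the value of $m$ when $V_0$ is set to zero. By symmetry,
\[
\E(\im m)^p=\E\big[u(\im m)^{p-1}\big]\le\E\big[\tilde u(\im m_0+2)^{p-1}\big]\le\E\big[\tilde u(\im m+4)^{p-1}\big].
\]
Since $\tilde u\le2$ and $\E\tilde u=\E\im m$, induction gives $\E(\im m)^p\le C_p\E\im m\le2C_p$. As $\int\im m\,dE=\int\tilde u\,dE=\pi$, the bounds on $\|m\|_p$ and $\|\tilde F\|_2$ follow from the $L^p$ boundedness of the Hilbert transform. Finally, for $\eta\le1$ we have $|m(E+i\eta)|\le1+\int_\eta^1\im m(E+iy)\,dy/y$, and for $\eta>1$ we have $|m|\le1$.
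\end{proof}

\begin{lemma}\label{lem:mean}
There is a probability measure with continuous density $\rho$ whose Stieltjes transform $\mm_\infty$ satisfies, for $1/N\le\eta\le4$,
\[
|\mm'|+|\partial_t\mm|\le CN^{2/3},\qquad|\mm-\mm_\infty|\le CN^{-1/3}.
\]
\end{lemma}

\begin{proof}
Let $f$ be $m$, $m^2$ or $m'$. Each is a function of $H(t)-z$, so Gaussian integration by parts gives
\[
|\partial_z\E f|=\Big|\E\Big[f\sum_xV_x\Big]\Big|\le\sqrt N\,(\E|f|^2)^{1/2}.
\]
By \eqref{burgers}, $\partial_t\mm=\partial_z\E[m^2/2+\sigma m'/(2N)]$. The first bound now follows from Lemma~\ref{lem:apriori}.

The mean $\mm$ does not jump between steps, and step $r$ lasts $b/N_r$. Summing over steps gives a limit $\mm_\infty$ and the second bound. It is the transform of a probability measure because the second moments of $\E\nu_t$ are bounded. The two bounds show that $\mm_\infty$ varies by $O(N^{-1/3})$ between points at distance $O(1/N)$ and heights at least $1/N$, for every dyadic $N$. So it extends continuously to $\R$.
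\end{proof}

\subsection{Transport by the Loewner maps}
Equation \eqref{loewner} reads $\dot g_t=-m_t(g_t)$. Along its trajectories the term $mG'$ in \eqref{burgers} disappears. The following lemma records the consequence for weighted norms of $\delta'$. We write $dA=dE\,d\eta$ and
\begin{gather*}
\mathcal T=\partial_t-\re m\,\partial_E-\im m\,\partial_\eta,\qquad v=m\mm'-\partial_t\mm+\frac{\sigma m''}{2N},\\
Q=\frac8{\beta N^2}\int\frac{\nu_t(d\lambda)}{|\lambda-z|^6}\le\frac{8\im m}{N^2\eta^5}.
\end{gather*}

\begin{lemma}\label{lem:transport}
Let $W(t,z)$ be a $C^1$ function supported, during a given step, in a compact subset of $\mathbb H$. For $p\in\{2,4\}$,
\begin{multline*}
\frac d{dt}\E\int W|\delta'|^p\,dA=\E\int\Big[\big(\mathcal TW+(p-2)W\re m'\big)|\delta'|^p\\
+pW|\delta'|^{p-2}\re(\overline{\delta'}v')+WQ_p\Big]dA,
\end{multline*}
where $Q_2=Q$ and $0\le Q_4\le6|\delta'|^2Q$.
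\end{lemma}

\begin{proof}
Start the Loewner chain at the beginning of the step. The map $g_t$ is conformal from the set of points that have not reached $\R$ onto $\mathbb H$. With $Z=\delta'(g_t)g_t'$, a change of variables gives
\[
\int W|\delta'|^p\,dA=\int W(t,g_t)\,|Z|^p\,|g_t'|^{2-p}\,dA.
\]
By \eqref{burgers}, $d\delta=dM+(m\delta'+v)\,dt$ for a martingale $M$. Hence $dZ=g_t'(dM'+v'\,dt)$, and $d\langle M',\overline{M'}\rangle=Q\,dt$ by \eqref{qv}. Also $d\log|g_t'|=-\re m'\,dt$ and $dW(t,g_t)=\mathcal TW\,dt$.

Apply It\^o's formula for each starting point, take expectations, and change variables back. Heights decrease along trajectories, so we may stop each trajectory once it falls below the support of $W$. All coefficients are then bounded, and only a bounded set of starting points contributes.
\end{proof}

\section{Locality and the proof of Theorem~\ref{thm:main}}\label{sec:main}
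On the line, the averaged spectral measure of a site is not uniform. Its smoothed density is $\tilde u/\pi$, and it is correlated with the rest of the spectrum. We first show that, at height $\eta$, this correlation comes from about $1/\eta$ sites. We then repeat the argument of Section~\ref{sec:unitary}.

\subsection{Locality}
Fix $\eta\le4$, and let $k$ be the least integer with $k\ge r_0$ and $N_k\eta\ge1$. Note that $N_k\eta\le C$. For $r\ge k$, let $Y_r=\eta N_r\delta(E+i\eta)$, evaluated for the matrix $H_r$. For $r>k$, write
\begin{equation}\label{Yrec}
Y_r=Y_{r-1}+\hat Y_{r-1}+R_r,
\end{equation}
where $\hat Y_{r-1}$ corresponds to $\hat H_{r-1}$ and $R_r$ is the increment during step $r$.

\begin{lemma}\label{lem:var}
At all times, and for $1/N\le\eta\le4$,
\[
\|\delta\|_2\le C(N\eta)^{-1/2},\qquad\|\delta\|_4\le C(N\eta)^{-1/6}.
\]
Moreover, $\|R_r\|_2\le C(N_r\eta)^{-1/6}$.
\end{lemma}

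\begin{proof}
By \eqref{qv}, the martingale part of $R_r$ has norm at most $C(t_r/\eta)^{1/2}=C(N_r\eta)^{-1/2}$. For the drift we use $mm'=(m^2)'/2$, the bound $\|m^2-\mm^2\|_2\le C\|\delta\|_4$, and Cauchy's formula. This gives
\begin{equation}\label{Rbound}
\|R_r\|_2\le C(N_r\eta)^{-1/2}+C\sup\|\delta\|_4,
\end{equation}
where the supremum is over times in step $r$ and heights in $[\eta/2,3\eta/2]$. The same bound holds for the increment over part of the step.

By Lemma~\ref{lem:apriori}, the right side of \eqref{Rbound} is bounded, and so is $\|Y_k\|_2$. The first two terms in \eqref{Yrec} are independent and centered, so $\|Y_r\|_2\le\sqrt2\,\|Y_{r-1}\|_2+C$. Thus $\|Y_r\|_2\le C(N_r\eta)^{1/2}$, which gives the first estimate. Interpolation with $\|\delta\|_8\le C$ gives the second, and \eqref{Rbound} then gives the third.
\end{proof}

\begin{lemma}\label{lem:local}
Let $1/N_n\le\eta\le4$. Let $X_r$ denote either $\tilde F(E+i\eta)$ or $\eta\tilde F'(E+i\eta)$, evaluated for $H_r$. Then
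\[
\int_\R\big(|\E[X_nY_n]|+|\E[X_n\bar Y_n]|\big)\,dE\le C\|X_n\|_2^{1/2}\le C.
\]
The same holds if $Y_n$ is evaluated at any height in $[\eta/4,4\eta]$.
\end{lemma}

\begin{proof}
Apply $\E_0$ to the $00$ entry of \eqref{burgers}. The martingale part of $\tilde F$ has quadratic variation at most $2\tilde u^2\,dt/(N\eta^2)$. The drift is at most $C(|m|+1)\tilde u/\eta$, because $m$ changes by $O(1)$ when $V_0$ varies. So the increment of $\tilde F$ over step $r>k$ has norm at most $C/(N_r\eta)$. By summation and Cauchy's formula,
\[
\|X_n-X_r\|_2\le\frac C{N_r\eta}\quad(k\le r\le n),\qquad A:=\|X_n\|_2\le C.
\]
Let $k\le j\le n$. Since $\hat Y_{r-1}$ is centered and independent of $X_{r-1}$, equation \eqref{Yrec} gives
\[
\E[X_nY_n]=\E[X_nY_j]+\sum_{r=j+1}^n\Big(\E[(X_n-X_{r-1})\hat Y_{r-1}]+\E[X_nR_r]\Big).
\]
Put $x=(N_j\eta)^{1/2}$. By Lemma~\ref{lem:var} and Cauchy--Schwarz, the integral of the absolute value is at most $C(Ax+x^{-1}\mathbf 1_{j<n})$. Choose $j$ so that $x$ is comparable to $A^{-1/2}$, or take $j=n$ if all the available values of $x$ are smaller. The result is $CA^{1/2}$. Conjugating $Y$, or changing its height by a bounded factor, does not affect the argument.
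\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We work with $H=H_n$ and set $\eps=1/N$. The function $\phi$ is entire and rapidly decreasing on horizontal lines. The proof of \eqref{main} takes four steps, and a fifth passes to intervals. In Steps 1 and 2, functions without an argument are evaluated at $z=E+i\eps$.

\emph{Step 1: from eigenvectors to the Green function.}
Let $w_j=|\psi_j(0)|^2$ and $\kappa_j=\eps/|\lambda_j-z|^2$, so that $u=\sum_jw_j\kappa_j$. Set
\[
\Theta=\sum_jw_j\kappa_j\log(Nw_j/u).
\]
Jensen's inequality gives $\Theta\ge-u\log\im m\ge-u\im m$. The bound $u\ge w_j\kappa_j$ gives
\[
\Theta\le\sum_jw_j\kappa_j\log\big(1+(\lambda_j-E)^2/\eps^2\big).
\]
By symmetry and Lemma~\ref{lem:apriori}, $\E\int|\Theta|\,dE\le C$. We also have $\int\phi\kappa_j\,dE=\pi\phi(\lambda_j)+O(\sqrt\eps)$ and $\sum_jw_j|\log(Nw_j)|\le\log N+1$. Using symmetry once more,
\begin{equation}\label{step1}
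\frac\pi N\E\sum_j\phi(\lambda_j)\big(\log N-S(\psi_j)\big)=\int\phi\,\E[u\log u]\,dE+O(1).
\end{equation}
By \eqref{schur}, $u/|F|=\im h/|V_0-h|$, and therefore
\[
0\le\E_0\big[u\log(|F|/u)\big]\le C\int_\R\frac{\log(1+x^2)}{1+x^2}\,dx.
\]
So we may replace $\log u$ by $\log|F|$ in \eqref{step1}.

\emph{Step 2: from the Green function to the eigenvalues.}
Let $L(\zeta)=\log|\det(H-\zeta)|$. By Cramer's rule, $L(\zeta)+\log|F(\zeta)|$ does not depend on $V_0$. Its product with $u-\tilde u$ thus has mean zero. Applying this at $\zeta=z$ and $\zeta=z+i$ gives
\begin{multline}\label{step2}
\E[u\log|F|]=\E[\tilde u\log|F|]+\E\big[(u-\tilde u)\log|F(z+i)|\big]\\
+\E\big[(u-\tilde u)(L(z+i)-L(z))\big].
\end{multline}
We claim that the first two terms on the right contribute $O(1)$ after integration against $\phi$. For $1\le y\le2$, Jensen's inequality gives
\begin{equation}\label{Flower}
(4+2E^2+2\|He_0\|^2)^{-1}\le|F(E+iy)|\le1.
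\end{equation}
Since $\int(u+\tilde u)\,dE=2\pi$ and $\E\|He_0\|^2\le C$, this handles the second term.

For the first term, \eqref{schur} gives $\E\log^+|F|\le C$. The harmonic function $\log|F|$ grows at most logarithmically above height $\eps$, so
\[
\int\frac{\log|F(E+i\eps)|}{\pi(1+E^2)}\,dE=\log|F(i+i\eps)|.
\]
Together with \eqref{Flower}, this bounds $\E\int\big|\phi\log|F|\big|\,dE$. As $\tilde u\le2$, the claim follows.

In the last term of \eqref{step2} we have $L(z+i)-L(z)=N\int_\eps^{1+\eps}\im m(E+iy)\,dy$. This depends only on the eigenvalues, so by symmetry $u$ may be replaced by $\im m$. With $f=m-\tilde F$, the left side of \eqref{step1} therefore equals
\begin{equation}\label{step2b}
N\int_\eps^{1+\eps}\int\phi(E)\Cov\big(\im f(E+i\eps),\im m(E+iy)\big)\,dE\,dy+O(1).
\end{equation}

\emph{Step 3: equalizing the heights.}
The covariance in \eqref{step2b} is
\[
\tfrac12\re\E\big[f(E+i\eps)\overline{\delta(E+iy)}\big]-\tfrac12\re\E\big[f(E+i\eps)\delta(E+iy)\big].
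\]
In the integral of the second term, shift $E$ to $E+i$. Both factors are then evaluated at heights in $[1,3]$, and Lemmas~\ref{lem:var} and~\ref{lem:local} bound the integral by $C/N$.

In the integral of the first term, shift $E$ to $E+is$ with $s=(y-\eps)/2$. Both factors are then evaluated at the height $\eta=(y+\eps)/2$, and $\phi(E)$ becomes $\phi(E+is)=\phi(E)+O(\eta)$. By the same lemmas,
\[
N\eta\int|\E[f\bar\delta]|\,dE\le C,
\]
so the $O(\eta)$ correction contributes $O(1)$. Since $dy=2\,d\eta$, the expression \eqref{step2b} equals
\begin{equation}\label{step3}
N\int_\eps^1\int\phi\,\E|\delta|^2\,dE\,d\eta-\re\int_\eps^1B(\eta)\,d\eta+O(1),\qquad
B(\eta)=N\int\phi\,\E[\tilde F\bar\delta]\,dE.
\end{equation}

\emph{Step 4: the error term.}
The Cauchy--Riemann equations and an integration by parts give
\[
\frac{dB}{d\eta}=2iN\int\phi\,\E[\tilde F'\bar\delta]\,dE+iN\int\phi'\,\E[\tilde F\bar\delta]\,dE.
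\]
Let $A(\eta)=\|\eta\tilde F'\|_2$. Lemma~\ref{lem:local} gives $|B(1)|\le C$ and $|dB/d\eta|\le C\eta^{-2}A(\eta)^{1/2}+C\eta^{-1}$. By Plancherel's theorem and Lemma~\ref{lem:apriori},
\[
\int_0^\infty A(\eta)^2\,\frac{d\eta}\eta=\frac14\sup_{\eta>0}\|\tilde F\|_2^2\le C.
\]
H\"older's inequality now yields
\[
\int_\eps^1|B|\,d\eta\le|B(1)|+\int_\eps^1\eta\,\Big|\frac{dB}{d\eta}\Big|\,d\eta\le C+C\int_\eps^1A^{1/2}\,\frac{d\eta}\eta\le C(\log N)^{3/4}.
\]
Together with \eqref{step1} and \eqref{step3}, this proves \eqref{main}.

\emph{Step 5: intervals.}
After division by $\log N$, the left side of \eqref{main} and the main term on its right are the integrals of $\phi$ against two positive measures. The first has total mass at most one and density at most $2/\pi$, because it is dominated by $\E\nu_{T_n}$. The second has bounded total mass by Lemma~\ref{lem:var}. The admissible functions $\phi$ are dense in $C_0(\R)$, so the difference of the two measures tends to zero against every function in $C_0(\R)$.

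Approximating $\mathbf 1_I$ from above and below, and using the density bound, we see that the difference tends to zero on $I$. Division by $\E\nu_{T_n}(I)\to\int_I\rho$ completes the proof. \qed

\section{Strong coupling and the proof of Theorem~\ref{thm:strong}}\label{sec:strong}
When $b$ is large, the fluctuations at height $\eta$ are created during the steps for which $t_r$ is comparable to $\eta$. The drift $mm'$ cannot be treated as a perturbation there, and rare large fluctuations occur in every generation. We handle both difficulties with Lemma~\ref{lem:transport}, in which a suitable weight gives the nonlinear term a favorable sign.

In this section $C$ depends only on $\rho_0$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to the limit $r\to\infty$, and may depend on the ensemble and on the cutoffs. We write $s=T-t$, which decreases from $2b/N$ to $b/N$ during a step. Fix a smooth nondecreasing function $\xi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put $\zeta=1-\xi$.

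\subsection{A fourth moment bound}
\begin{proposition}\label{prop:four}
There is $a\in(0,\rho_0/4]$, depending only on $\rho_0$, with the following property. Suppose $b\ge1/a$, and let $0\le\phi\le1$ be smooth and compactly supported in $\{\rho>\rho_0\}$. Then, uniformly for $2as\le\eta\le1$,
\[
\E\int\phi\,|\delta(E+i\eta)|^4\,dE\le\Big(Cb^{-4}\int\phi+o(1)\Big)\Big(\frac s\eta\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\eps=as$, so that $\eps\ge1/N$, and define
\[
W=\phi(E)\,\zeta(\eta)\,\xi(\eta/\eps)\,\eta^{7/2},\qquad\mathcal D=\E\int W|\delta'|^4\,dA.
\]
Integrate $\delta'$ vertically from height $\eta$ to height $1$. H\"older's inequality and Lemma~\ref{lem:var} give, for $2\eps\le\eta\le1$,
\begin{equation}\label{hardy}
\E\int\phi\,|\delta(E+i\eta)|^4\,dE\le c_0\,\eta^{-1/2}\mathcal D+O(N^{-2/3}),
\end{equation}
with $c_0$ absolute. It therefore suffices to prove that $\limsup\mathcal D/\sqrt s\le Cb^{-4}\int\phi$. We estimate in turn the terms of Lemma~\ref{lem:transport} with $p=4$.

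\emph{The power of $\eta$.} Together with the term $2W\re m'$, it contributes
\[
\Big(-\frac72\frac{\im m}\eta+2\re m'\Big)W|\delta'|^4\le0.
\]

\emph{The moving cutoff.} We have $\mathcal T\xi(\eta/\eps)=\eps^{-1}\xi'(\eta/\eps)(a\eta/\eps-\im m)$. This is positive only if $\eps<\eta<2\eps$ and $\im m<2a$. In that case, for large $r$, Lemma~\ref{lem:mean} gives
\[
\eta|\delta'|\le\im m+\eta|\mm'|\le3a.
\]
Since $\im m/\eta$ decreases in $\eta$, we also have $\im m(E+2i\eps)\le4a\le\rho_0$. On the other hand, $\im\mm(E+2i\eps)\ge3\rho_0$ on the support of $\phi$ for large $r$. Hence $|\delta(E+2i\eps)|\ge\rho_0$. By Markov's inequality and \eqref{hardy}, the contribution is at most
\[
c_1a^5\eps^{-1/2}\rho_0^{-4}\,\E\int\phi\,|\delta(E+2i\eps)|^4\,dE\le c_2\frac{a^4}{\rho_0^4}\,\frac{\mathcal D}s+o(s^{-1/2}),
\]
with $c_1,c_2$ absolute. We fix $a$ so that $c_2a^4\rho_0^{-4}\le1/8$.

\emph{The fixed cutoffs.} Since $\eta|\delta'|\le\im m+\im\mm$, Lemma~\ref{lem:apriori} shows that the derivatives of $\phi\zeta$ contribute $O(\int_0^2\eta^{-1/2}d\eta)=o(s^{-1/2})$.

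\emph{Drift and noise.} Young's inequality gives
\[
4|\delta'|^3|v'|+6|\delta'|^2Q\le\frac{|\delta'|^4}{8s}+Cs^3|v'|^4+CsQ^2.
\]
By Lemma~\ref{lem:mean} and Cauchy's formula,
\[
|v'|\le\frac{3\im m}{N\eta^3}+O(N^{2/3})\,\frac{1+|m|}\eta.
\]
Using Lemma~\ref{lem:apriori} and $Ns\ge b$, we obtain
\begin{align*}
\E\int W\big(s^3|v'|^4+sQ^2\big)\,dA
&\le CN^{-4}\big(s^3\eps^{-15/2}+s\eps^{-11/2}\big)\int\phi+O(N^{-1/3})\\
&\le\Big(Cb^{-4}\int\phi+o(1)\Big)s^{-1/2}.
\end{align*}

Collecting the terms, $y=\mathcal D/\sqrt s$ satisfies
\[
s\,\frac{dy}{dt}\le\frac34\,y+Cb^{-4}\int\phi+o(1)
\]
during each step. As $s$ halves in a step, $y$ grows by at most a factor $2^{3/4}$, plus $Cb^{-4}\int\phi+o(1)$.

At the start of the next step, $\delta'$ is averaged with an independent copy. For centered independent copies $X,\hat X$ of a complex random variable,
\[
\E|X+\hat X|^4=2\E|X|^4+4(\E|X|^2)^2+2|\E X^2|^2\le8\E|X|^4.
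\]
So the averaging multiplies $y$ by at most $1/2$. The combined factor is $2^{-1/4}<1$, and the bound on $\limsup y$ follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strong}}
By Theorem~\ref{thm:main}, it suffices to treat $\chi_n(I)$. We first work on a short interval $J$ whose concentric triple lies in $\{\rho>\rho_0\}$. We assume that $|\rho-\rho_*|\le1/b$ on $J$, where $\rho_*$ is the value of $\rho$ at the midpoint. Let $0\le\phi\le1$ be smooth and supported in $J$.

By Lemma~\ref{lem:mean}, we may choose $0<\eta_1<\min(|J|/2,1/3)$ so that
\begin{equation}\label{flat}
|\im\mm-\pi\rho_*|\le4/b\qquad(E\in J,\ 1/N\le\eta\le2\eta_1)
\end{equation}
for large $r$. Now put $\eps=\pi\rho_*s$, which descends at the typical speed of a Loewner trajectory, and define
\[
W=\phi(E)\,\zeta(\eta/\eta_1)\,(\eta-\eps)_+^2,\qquad\mathcal E=N\,\E\int W|\delta'|^2\,dA.
\]
At the start of a step, $N$ doubles and the variance halves, so $\mathcal E$ is continuous in time. Proposition~\ref{prop:four} and Cauchy's formula give, for large $r$,
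\begin{equation}\label{four}
\E\int_J|\eta^j\delta^{(j)}|^4\,dE\le C|J|b^{-4}(s/\eta)^{1/2}\qquad(0\le j\le3,\ \eps\le\eta\le2\eta_1).
\end{equation}
We compute $d\mathcal E/dt$ from Lemma~\ref{lem:transport} with $p=2$.

\emph{Transport.} We have $\mathcal T(\eta-\eps)_+^2=2(\eta-\eps)_+(\pi\rho_*-\im m)$. By \eqref{flat}, \eqref{four} and H\"older's inequality, the corresponding term is bounded in absolute value by
\[
2N\int_\eps^{2\eta_1}\eta\,\E\int_J\Big(|\delta|+\frac4b\Big)|\delta'|^2\,dE\,d\eta\le CN|J|b^{-3}.
\]
By Lemmas~\ref{lem:apriori} and~\ref{lem:var}, the derivatives of the two fixed cutoffs contribute $O\big(N\int_0^1(N\eta)^{-1/3}d\eta\big)=o(N)$.

\emph{Drift.} Since $\delta'$ is centered, we may replace $v$ by $v-\E v=\delta\mm'+\sigma\delta''/(2N)$. The first part contributes $O(N^{2/3}\log N)=o(N)$, by Lemmas~\ref{lem:mean} and~\ref{lem:var}. By \eqref{four}, the second part contributes at most
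\[
C|J|b^{-2}\int_\eps^\infty\eta^{-2}\,d\eta\le CN|J|b^{-3}
\]
in absolute value.

\emph{Noise.} We use
\[
\int\frac{\phi(E)\,dE}{|\lambda-z|^6}=\frac{3\pi}{8\eta^5}\big(\phi(\lambda)+O(\eta)\big),\qquad\int_\eps^\infty\frac{(\eta-\eps)^2}{\eta^5}\,d\eta=\frac1{12\eps^2}.
\]
These give
\[
N\,\E\int WQ\,dA=\frac\pi{4\beta N\eps^2}\int\phi\rho\,dE+o(N).
\]

A step lasts $b/N$, and the integral of $s^{-2}$ over it is $N/(2b)$. The increment of $\mathcal E$ over one step is therefore within $C|J|b^{-2}+o(1)$ of
\begin{equation}\label{increment}
\frac1{8\pi\beta b\rho_*^2}\int\phi\rho\,dE.
\end{equation}

It remains to relate $\mathcal E$ to the compressibility. For the matrix $H_n$, let $\Gamma(\eta)=N\int\phi\,\E|\delta|^2\,dE$. Lemma~\ref{lem:var} gives $\Gamma=O(1/\eta)$. Since the Laplacian of $|\delta|^2$ is $4|\delta'|^2$, we have
\[
\Gamma''=4N\int\phi\,\E|\delta'|^2\,dE+O(1/\eta).
\]
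Multiply by $(\eta-\eps)^2/2$ and integrate by parts twice over $[\eps,\eta_1]$. The heights in $[1/N,\eps]$ and in $[\eta_1,1]$ contribute $O(1)$, so
\[
\int_{1/N}^1\Gamma(\eta)\,d\eta=2\mathcal E(T_n)+O(1).
\]
Now sum \eqref{increment} over the steps and divide by $\pi\log N=\pi n\log2$. Using $|\rho-\rho_*|\le1/b$, we find that every limit point of $(\pi\log N)^{-1}\int_{1/N}^1\Gamma\,d\eta$ is within $C|J|b^{-2}$ of
\[
\frac1{4\pi^2\beta b\log2}\int\frac\phi\rho\,dE.
\]

Finally, approximate $\mathbf 1_I$ from above and below by sums of such functions $\phi$, with the intervals $J$ of total length at most $3|I|$. This is possible because $\rho$ is continuous. The quantity being estimated is monotone in $\phi$, so the estimate holds for $\phi=\mathbf 1_I$ with error $C|I|b^{-2}$. Dividing by $\E\nu_{T_n}(I)\to\int_I\rho\ge\rho_0|I|$ proves the theorem. \qed

\begin{thebibliography}{99}
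\bibitem{BG} E.~Bogomolny and O.~Giraud, \emph{Eigenfunction entropy and spectral compressibility for critical random matrix ensembles}, Phys. Rev. Lett. 106 (2011), 044101.
\bibitem{BGS} E.~Bogomolny, O.~Giraud and C.~Schmit, \emph{Random matrix ensembles associated with Lax matrices}, Phys. Rev. Lett. 103 (2009), 054103.
\bibitem{CC} J.~T. Chalker and P.~D. Coddington, \emph{Percolation, quantum tunnelling and the integer Hall effect}, J. Phys. C 21 (1988), 2665--2679.
\bibitem{CKL} J.~T. Chalker, V.~E. Kravtsov and I.~V. Lerner, \emph{Spectral rigidity and eigenfunction correlations at the Anderson transition}, JETP Lett. 64 (1996), 386--392.
\bibitem{CGK} J.-M. Combes, F.~Germinet and A.~Klein, \emph{Generalized eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. 135 (2009), 201--216.
\bibitem{DPTZ} P.~B. Denton, S.~J. Parke, T.~Tao and X.~Zhang, \emph{Eigenvectors from eigenvalues: a survey of a basic identity in linear algebra}, Bull. Amer. Math. Soc. 59 (2022), 31--58.
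\bibitem{EM} F.~Evers and A.~D. Mirlin, \emph{Anderson transitions}, Rev. Mod. Phys. 80 (2008), 1355--1417.
\bibitem{FYY} J.~Fan, F.~Yang and J.~Yin, \emph{Localization lengths of power-law random band matrices}, arXiv:2604.12248.
\bibitem{FOR} Y.~V. Fyodorov, A.~Ossipov and A.~Rodriguez, \emph{The Anderson localization transition and eigenfunction multifractality in an ensemble of ultrametric random matrices}, J. Stat. Mech. (2009), L12001.
\bibitem{HM} V.~O. Healey and G.~Menon, \emph{Scaling limits of branching Loewner evolutions and the Dyson superprocess}, arXiv:2310.02858.
\bibitem{KU} J.~P. Keating and H.~Uebersch\"ar, \emph{Multifractal scaling of quantum eigenfunctions in the thermodynamic limit}, arXiv:2611.08087.
\bibitem{ROF} I.~Rushkin, A.~Ossipov and Y.~V. Fyodorov, \emph{Universal and non-universal features of the multifractality exponents of critical wavefunctions}, J. Stat. Mech. (2011), L03001.
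\bibitem{SW} B.~Simon and T.~Wolff, \emph{Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. 39 (1986), 75--90.
\bibitem{vSW1} P.~von Soosten and S.~Warzel, \emph{The phase transition in the ultrametric ensemble and local stability of Dyson Brownian motion}, Electron. J. Probab. 23 (2018); arXiv:1705.00923.
\bibitem{vSW2} P.~von Soosten and S.~Warzel, \emph{Delocalization and continuous spectrum for ultrametric random operators}, Ann. Henri Poincar\'e 20 (2019), 2877--2898.
\bibitem{vSW3} P.~von Soosten and S.~Warzel, \emph{Non-ergodic delocalization in the Rosenzweig--Porter model}, Lett. Math. Phys. 109 (2019), 905--922.
\end{thebibliography}

\end{document}
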